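\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{The sharp exponent for the number of Hamiltonian subsets\\ in a graph with given crux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the number of vertex sets of cycles in a graph $G$. Let $c_\alpha(G)$ be the least order of a subgraph whose average degree is at least $\alpha$ times that of $G$. Cambie, Gao and Liu proved that an $n$-vertex graph of large average degree has $h(G)\ge n2^{\Omega(t/\log^{16}t)}$, where $t=c_{1/5}(G)$, and asked whether the polylogarithmic factor is necessary. We remove it and determine the best constant in the exponent: $h(G)\ge n2^{(5-o(1))t}$. More generally, we determine the best constant for $c_\alpha$ for every $\alpha\in(0,1)$. We also prove that an $n$-vertex $C_4$-free graph of average degree $d$ has $h(G)\ge n2^{(1-o(1))d^2}$, where the constant $1$ is again best possible.
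\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$, $e(G)$ and $d(G)$ for the order, number of edges and average degree of $G$. A \emph{Hamiltonian subset} of $G$ is the vertex set of a cycle, and $h(G)$ is the number of such sets. For $0<\alpha<1$, the \emph{crux} of $G$ is
\[
c_\alpha(G)=\min\{|F|:F\subseteq G,\ d(F)\ge\alpha d(G)\}.
\]
It was introduced by Haslegrave, Hu, Kim, Liu, Luan and Wang \cite{HHKLLW}. Note that $c_\alpha(G)>\alpha d(G)$.

\subsection*{Previous results}

Kim, Liu, Sharifzadeh and Staden \cite{KLSS} proved Koml\'os's conjecture for large integers $d$: if $d(G)\ge d$, then $h(G)\ge h(K_{d+1})=(1-o(1))2^{d+1}$. Cambie, Gao and Liu \cite{CGL} gave a bound that takes the order and the crux into account. They showed that there is a constant $B$ such that every $n$-vertex graph of sufficiently large average degree satisfies
\begin{equation}\label{eq:CGL}
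h(G)\ge \frac nB\,2^{\beta t/\ln^{16}t},\qquad\text{where } t=c_{1/5}(G)\text{ and } \beta=(6000\ln3)^{-16}.
\end{equation}
They noted that $1/5$ can be replaced by any constant below $1/2$, and deduced that $h(G)\ge n2^{d^{2-o(1)}}$ for $C_4$-free graphs of average degree $d$. They asked whether the polylogarithmic factor in \eqref{eq:CGL} is necessary; see also \cite[Problem 8.3]{Letzter}.

To our knowledge, \eqref{eq:CGL} is the best general bound of this kind. Later work of Dragani\'c, Keevash and M\"uyesser \cite{DKM} and of Liu, Niu, Wang and Yan \cite{LNWY} gives precise results for regular graphs of degree linear in $n$. Those results do not involve the crux and are complementary to ours.

\subsection*{New results}

Let $H(r)=-r\log_2r-(1-r)\log_2(1-r)$ be the binary entropy function. Define
\[
\psi(z)=\begin{cases}4z,&0<z\le\frac12,\\[2pt] \frac1{1-z},&\frac12\le z<1,\end{cases}
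\qquad
g_\alpha(r)=r\,\psi\big(\alpha(1-r)\big),
\qquad
f(\alpha)=\min_{0<r\le1/2}\frac{H(r)}{g_\alpha(r)}.
\]
The minimum exists because $H(r)/r\to\infty$ as $r\to0$. The function $f$ is continuous on $(0,1)$, because $\alpha(1-r)\in[\alpha/2,\alpha]$ and $\ln\psi$ is uniformly continuous on compact subsets of $(0,1)$.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ and $\eps>0$.
\begin{enumerate}
\item[(a)] There is $d_0$ such that every $n$-vertex graph $G$ with $d(G)\ge d_0$ satisfies
\[
h(G)\ge n\,2^{(f(\alpha)-\eps)c_\alpha(G)}.
\]
\item[(b)] The constant $f(\alpha)$ is best possible. There are arbitrarily large $d$ for which infinitely many graphs $G$ of average degree $d$ satisfy $h(G)\le|G|\,2^{(f(\alpha)+\eps)c_\alpha(G)}$.
\item[(c)] We have $f(\alpha)=1/\alpha$ for $\alpha\le4/5$, and $f(\alpha)<1/\alpha$ for $\alpha\ge5/6$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:CGL} improves to $h(G)\ge n2^{(5-o(1))t}$, and $5$ cannot be increased. If one only wants to remove the polylogarithmic factor, there is a short proof with explicit constants.

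\begin{theorem}\label{thm:explicit}
If $G$ has $n$ vertices and average degree $d>5$, and $t=c_{1/5}(G)$, then
\[
h(G)\ge\frac{nd}{10}\,2^{\lfloor t/3\rfloor}.
\]
\end{theorem}

We also obtain the sharp exponent for $C_4$-free graphs, which is the case $s=1$ below.

\begin{theorem}\label{thm:C4}
Fix an integer $s\ge1$. Every $n$-vertex $K_{2,s+1}$-free graph $G$ of average degree $d$ satisfies $h(G)\ge n2^{(1/s-o(1))d^2}$ as $d\to\infty$. The constant $1/s$ is best possible.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:C4} come from one general inequality. A \emph{fractional matching} of a graph $F$ is a function $w:E(F)\to[0,1]$ whose \emph{loads} $p_v=\sum_{e\ni v}w_e$ are all at most $1$. Its \emph{entropy} is $\sum_vH(p_v)$. Let $\Phi(F)$ be the maximum entropy of a fractional matching of $F$. Clearly $\Phi(F')\le\Phi(F)$ whenever $F'\subseteq F$.

\begin{theorem}\label{thm:entropy}
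For every $0<\eps\le1/2$ there is $d_0$ such that every $n$-vertex graph $G$ with $d(G)\ge d_0$ has a subgraph $F$ satisfying
\[
d(F)\ge(1-\eps)d(G)\qquad\text{and}\qquad h(G)\ge n\,2^{(1-\eps)\Phi(F)}.
\]
\end{theorem}

The proof of \eqref{eq:CGL} builds one large wheel-like subgraph in a sublinear expander. We instead find cycles in random vertex sets. Section~\ref{sec:dfs} gives a first-moment bound, which proves Theorem~\ref{thm:explicit} and later reduces Theorem~\ref{thm:entropy} to small subgraphs. Section~\ref{sec:phi} bounds $\Phi$ from below. Section~\ref{sec:cycles} shows that a random set sampled according to the loads of a suitable fractional matching is close to a Hamiltonian subset. Sections~\ref{sec:global} and~\ref{sec:final} finish the proofs.

\subsection*{Entropy facts}

Besides subadditivity of Shannon entropy, we use the following.
\begin{enumerate}
\item[(H1)] $H(p)\le H(q)+H(p-q)$ for $0\le q\le p\le1$.
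\item[(H2)] If at most $m$ numbers $a_i\in[0,1]$ have sum at most $bm$, where $b\le1/2$, then $\sum_iH(a_i)\le mH(b)$.
\item[(H3)] $H(p)\ge4p(1-p)$.
\end{enumerate}
The first two follow from concavity. The third follows from
\[
1-H\Big(\frac{1-x}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}\le x^2\qquad(|x|\le1).
\]

\section{A first-moment bound}\label{sec:dfs}

Depth-first search is a standard way to find one long cycle in a locally sparse graph; see \cite{Kri,HHKLLW}. We use it to count long cycles in a random induced subgraph.

\begin{lemma}\label{lem:dfs}
Let $s,L\ge1$ be integers, $a\ge0$ and $0<\rho<1$. Suppose that every set $X$ of fewer than $2s+L$ vertices of $G$ spans at most $a|X|$ edges. Then
\[
h(G)\ge\rho^{-L}\Big(e(G)-\frac{a(1+L/s)}{\rho}\,|G|\Big).
\]
\end{lemma}

\begin{proof}
We first show that every subgraph $J\subseteq G$ has at least
\begin{equation}\label{eq:long}
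e(J)-a(1+L/s)|J|
\end{equation}
Hamiltonian subsets of size at least $L+2$.

Take a depth-first search forest of $J$. Every edge of $J$ joins a vertex, its \emph{lower end}, to an ancestor of that vertex. Call an edge \emph{short} if its ends have distance at most $L$ in the forest, and \emph{long} otherwise. A long edge and the forest path between its ends form a cycle with at least $L+2$ vertices. The vertex set of this cycle determines the edge, whose ends are its highest and lowest vertices. So it suffices to show that there are at most $a(1+L/s)|J|$ short edges.

Make the forest into a tree by adding a dummy root above its roots. While at least $s$ vertices of $J$ remain, choose a deepest vertex $v$ with at least $s$ proper descendants in the remaining tree. Each subtree rooted at a child of $v$ has at most $s$ vertices, so some union $X$ of these subtrees has $s\le|X|<2s$. Declare $X$ to be a part and delete it.

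If a short edge has its lower end in $X$, then its other end is in $X$ or among the first $L$ vertices of the path from $v$ to the root. Hence there are at most $a(|X|+L)\le a(1+L/s)|X|$ such edges. At the end, fewer than $s$ vertices of $J$ remain. They form a set $X_0$ that is closed under taking ancestors in the forest, so at most $a|X_0|$ edges have their lower end in $X_0$. Summing over the parts proves \eqref{eq:long}.

Now let $S$ contain each vertex of $G$ independently with probability $\rho$. Apply \eqref{eq:long} to $G[S]$ and take expectations. A fixed set of size at least $L+2$ lies in $S$ with probability at most $\rho^{L+2}$, so
\[
\rho^{L+2}h(G)\ge\rho^2e(G)-a(1+L/s)\rho|G|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
As $d/5>1$, we have $t\ge3$. Every set $X$ of fewer than $t$ vertices spans at most $d|X|/10$ edges. Apply Lemma~\ref{lem:dfs} with $a=d/10$, $s=L=\lfloor t/3\rfloor$ and $\rho=1/2$. It gives $h(G)\ge2^L(nd/2-4nd/10)=2^Lnd/10$.
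\end{proof}

\section{Fractional matchings of maximum entropy}\label{sec:phi}

Let $F$ be a graph without isolated vertices, and let $w$ be a fractional matching of entropy $\Phi(F)$, with loads $p_v$. Let $r_1<\dots<r_k\le1/2$ be the distinct values of $\min\{p_v,1-p_v\}$. Let $V_i$ be the set of vertices with value $r_i$, and put $n_i=|V_i|$. Thus $\Phi(F)=\sum_in_iH(r_i)$.

\begin{lemma}\label{lem:opt}
All loads lie in $(0,1)$, and $p_u+p_v\ge1$ for every edge $uv$. Moreover, for every $i$ and every function $\varphi:(0,1)\to\mathbb R$,
\begin{equation}\label{eq:level}
\sum_{v\in V_i}\varphi(p_v)=n_i\big(r_i\,\varphi(1-r_i)+(1-r_i)\,\varphi(r_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $H'(p)=\log_2\frac{1-p}p$, with $H'(0)=+\infty$ and $H'(1)=-\infty$. If $w_{uv}>0$, then $p_u,p_v>0$ and $w_{uv}$ can be decreased. Optimality gives $H'(p_u)+H'(p_v)\ge0$, so $p_u+p_v\le1$. In particular all loads are less than $1$.

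It follows that the weight of any edge $uv$ can be increased, so $H'(p_u)+H'(p_v)\le0$. Hence $p_u,p_v>0$ and $p_u+p_v\ge1$.

Thus $p_u+p_v=1$ whenever $w_{uv}>0$. Identity \eqref{eq:level} is trivial if $r_i=1/2$. Otherwise let $A$ and $B$ be the sets of vertices of load $1-r_i$ and $r_i$, respectively. Every edge of positive weight that meets $A\cup B$ joins $A$ to $B$, so $(1-r_i)|A|=r_i|B|$. Therefore $|A|=r_in_i$ and $|B|=(1-r_i)n_i$, which gives \eqref{eq:level}.
\end{proof}

Deleting isolated vertices does not change $\Phi$ and does not decrease the average degree. In the next two proofs we may therefore assume that there are none, and use the notation above.

\begin{lemma}\label{lem:degree}
If $d(F)\ge1$, then $\Phi(F)\ge d(F)$. If $F$ is also $K_{2,s+1}$-free, then $\Phi(F)\ge(d(F)-1)^2/s$.
\end{lemma}

\begin{proof}
Put $m=|F|$ and $x_v=\sqrt{p_v/(1-p_v)}$. By Lemma~\ref{lem:opt}, $x_ux_v\ge1$ for every edge $uv$. By \eqref{eq:level}, Cauchy--Schwarz and (H3),
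\[
\sum_vx_v^2=m,\qquad
\Big(\sum_vx_v\Big)^2=\Big(\sum_i2n_i\sqrt{r_i(1-r_i)}\Big)^2\le m\sum_i4n_ir_i(1-r_i)\le m\Phi(F).
\]
Since $2e(F)\le(\sum_vx_v)^2$, the first assertion follows.

If $F$ is $K_{2,s+1}$-free, then any two vertices have at most $s$ common neighbours. Summing over ordered pairs of distinct neighbours of each vertex gives
\[
\sum_v\frac{(\deg v-1)^2}{x_v^2}\le\sum_v\ \sum_{\substack{u,u'\in N(v)\\u\ne u'}}x_ux_{u'}\le s\Big(\sum_ux_u\Big)^2\le sm\Phi(F).
\]
By Cauchy--Schwarz and $\sum_vx_v^2=m$, the left side is at least $m(d(F)-1)^2$.
\end{proof}

\begin{lemma}\label{lem:crux}
Let $0<\alpha<1$. Every graph $F$ with at least one edge has a subgraph with at most $\Phi(F)/f(\alpha)+1$ vertices and average degree at least $\alpha d(F)-2$.
\end{lemma}

\begin{proof}
We first find a fractional vertex set of the required size and density, and then round it. For $0<r\le1/2$ define
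\[
\big(\xi(r),\,\xi(1-r)\big)=
\begin{cases}
\big(2\alpha r,\ 2\alpha(1-r)\big),&\alpha(1-r)\le\frac12,\\[3pt]
\big(\frac{\alpha r}{1-\alpha+\alpha r},\ 1\big),&\alpha(1-r)>\frac12.
\end{cases}
\]
This defines a function $\xi:(0,1)\to(0,1]$. On $[1/2,1)$ it equals $\min\{1,2\alpha p\}$, so it is nondecreasing there. In both cases one checks directly that
\begin{equation}\label{eq:xi}
\xi(r)\le\xi(1-r),\qquad \xi(r)\xi(1-r)=\alpha g_\alpha(r),\qquad r\xi(1-r)+(1-r)\xi(r)=g_\alpha(r).
\end{equation}
Put $x_v=\xi(p_v)$ and $\theta_i=\alpha g_\alpha(r_i)$. The function $g_\alpha$ is continuous on $(0,1/2]$ and increasing on each of its pieces, so $\theta_1<\dots<\theta_k$. By \eqref{eq:level} and \eqref{eq:xi},
\begin{equation}\label{eq:mass}
\sum_{v\in V_i}x_v=n_ig_\alpha(r_i).
\end{equation}

Consider an edge $uv$ with $p_u\ge p_v$, and let $v\in V_j$. By Lemma~\ref{lem:opt}, $p_u\ge\max\{p_v,1-p_v\}=1-r_j$. Consequently
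\begin{equation}\label{eq:edge}
u\in V_1\cup\dots\cup V_j\qquad\text{and}\qquad x_ux_v\ge\xi(1-r_j)\xi(r_j)=\theta_j.
\end{equation}
Let $F_j=F[V_1\cup\dots\cup V_j]$, and put
\[
N_j=\sum_{v\in V(F_j)}x_v,\qquad E_j=\sum_{uv\in E(F_j)}x_ux_v,\qquad \lambda_j=\frac1{\theta_j}-\frac1{\theta_{j+1}}>0,
\]
where $1/\theta_{k+1}$ means $0$. Since $\sum_{j\ge i}\lambda_j=1/\theta_i$, \eqref{eq:edge} and \eqref{eq:mass} give
\[
\sum_j\lambda_jE_j\ge e(F),\qquad \sum_j\lambda_jN_j=\sum_i\frac{n_ig_\alpha(r_i)}{\theta_i}=\frac{|F|}\alpha.
\]
Put $D=\alpha d(F)$. It follows that $2E_j\ge DN_j$ for some $j$. Write $N=N_j$. As $N^2\ge2E_j$, we have
\[
D\le N\le\sum_in_ig_\alpha(r_i)\le\frac{\Phi(F)}{f(\alpha)}.
\]

We finish by pipage rounding \cite{AS}. Among the vectors $y\in[0,1]^{V(F_j)}$ with sum $N$, maximise
\[
Q(y)=2\sum_{uv\in E(F_j)}y_uy_v+\sum_vy_v^2,
\]
and choose a maximiser with as few non-integral coordinates as possible. The function $Q$ is convex along any line on which only two coordinates change and their sum is fixed. So $y$ has at most one non-integral coordinate, and its support $X$ has $\lceil N\rceil$ vertices. Also $2e(F[X])+|X|\ge Q(y)\ge2E_j\ge DN$. Since $N\ge D$, we get
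\[
d(F[X])\ge\frac{DN}{N+1}-1\ge D-2.\qedhere
\]
\end{proof}

\section{From fractional matchings to Hamiltonian subsets}\label{sec:cycles}

In this section we prove a version of Theorem~\ref{thm:entropy} with an error term proportional to the order of the graph.

\begin{proposition}\label{prop:local}
For every $0<\eps<1$ there is $d_1$ such that every graph $G$ with $d(G)\ge d_1$ has a subgraph $F$ with
\[
d(F)\ge(1-\eps)d(G)\qquad\text{and}\qquad\Phi(F)\le\log_2(h(G)+1)+\eps|G|.
\]
\end{proposition}

Call a graph \emph{$(a,b)$-joined} if any two vertex sets of size at least $a$ are joined by at least $b$ vertex-disjoint paths. A vertex common to the two sets counts as a path. The next lemma is a simple extraction argument in the style of Mader \cite{Mader} and of Koml\'os and Szemer\'edi \cite{KS}.

\begin{lemma}\label{lem:joined}
Let $0<\eps,\beta<1$ and $\gamma=\eps\beta^2/2$. Every $m$-vertex graph $G$ has a $(\beta m,\gamma m)$-joined subgraph $J$ with $d(J)\ge(1-\eps)d(G)$.
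\end{lemma}

\begin{proof}
Start with $J=G$, and suppose that $J$ is not $(\beta m,\gamma m)$-joined. Then $|J|\ge\beta m$. By Menger's theorem there is a partition $V(J)=U_1\cup W\cup U_2$ with no edge between $U_1$ and $U_2$, with $|W|<\gamma m$, and with $|U_i|\ge(\beta-\gamma)m\ge\beta m/2$.

The two graphs $J[U_i\cup W]$ cover all edges of $J$, and their orders sum to at most $(1+\gamma/\beta)|J|$. So one of them has average degree at least $(1-\gamma/\beta)d(J)$. Replace $J$ by it and repeat. Each step removes at least $\beta m/2$ vertices, so there are at most $2/\beta$ steps. The final average degree is at least $(1-2\gamma/\beta^2)d(G)$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $0<\gamma<1$, and let $1/\eta\ge24$ be an integer. There are $\kappa>0$ and $m_0$ such that the following holds for all integers $m\ge m_0$. Let $J$ be an $(\eta^2m/2,\gamma m)$-joined graph with at most $m$ vertices. Let $w$ be a fractional matching of $J$ with loads $p_v$, such that $w_e\le\kappa$ for all $e$. Then
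\[
\sum_vH(p_v)\le\log_2(h(J)+1)+2H(12\eta)m.
\]
\end{lemma}

We cover most of a random set by long paths and join them through a reservoir. This is a familiar scheme for finding almost spanning cycles; see, for example, \cite{LMS,CHS}. Here the degree may be a constant independent of $m$, so we build the reservoir in two rounds, in the spirit of the sprinkling argument of \cite{AKS}.

\begin{proof}
Set
\[
\ell=\lceil2/\gamma\rceil,\qquad\tau=\gamma\eta^\ell/2,\qquad\sigma=\tau/100,\qquad\mu=\sigma\eta^3/4.
\]
Let $L\ge(\ell+2)/\mu$ be a multiple of $1/\eta$. Choose $\kappa>0$ so that
\[
\frac{4\kappa}{\sigma\eta}\le\frac\eta3\qquad\text{and}\qquad\frac{3L^2\sqrt{L\kappa}}\eta\le\eta,
\]
and let $m$ be large in terms of all these constants. For $A\subseteq V(J)$, write $w(v,A)$ for the total weight of the edges from $v$ to $A$, and $\Gamma(A)$ for the set of all vertices with a neighbour in $A$.

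\medskip\noindent\emph{Step 1: a reservoir.}
Let $R_0$ contain each vertex independently with probability $\sigma$, and put
\[
Z=\{v:w(v,R_0)<\sigma\eta/2\}.
\]
The variable $w(v,R_0)$ has mean $\sigma p_v$ and variance at most $\sigma\kappa p_v$. If $p_v\ge\eta$, then Chebyshev's inequality gives $\Pr(v\in Z)\le4\kappa/(\sigma\eta)\le\eta/3$. By Markov's inequality we can fix $R_0$ so that $|R_0|\le3\sigma m$ and at most $\eta m$ vertices of $Z$ have load at least $\eta$. Then
\begin{equation}\label{eq:Z}
\sum_{v\in Z}p_v\le2\eta m.
\end{equation}

Call a pair $X_0,Y_0\subseteq R_0$ \emph{large} if $|\Gamma(X_0)|,|\Gamma(Y_0)|\ge\eta^2m/2$. For each large pair, fix at least $\gamma m$ disjoint paths between $\Gamma(X_0)$ and $\Gamma(Y_0)$. Discard those with more than $\ell$ vertices. There are at most $m/\ell\le\gamma m/2$ of these, so at least $\gamma m/2$ paths remain.

Let $R_1$ contain each vertex independently with probability $\eta$. For a given large pair, the number of its paths that lie in $R_1$ is a sum of independent indicators, with mean at least $\tau m$. By Chernoff's bound it is less than $\tau m/2$ with probability at most $e^{-\tau m/8}$. There are at most $4^{3\sigma m}\le e^{\tau m/20}$ large pairs, and $\Pr(|R_1|>2\eta m)\le1/2$. So we can fix $R_1$ such that $|R_1|\le2\eta m$ and every large pair has at least $\tau m/2$ of its paths inside $R_1$.

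Put $R=R_0\cup R_1$ and $U=V(J)\setminus(R\cup Z)$. Note that $|R|\le3\eta m$.

\begin{claim}
Let $X,Y\subseteq U$ be disjoint sets of size at least $\eta^2m$, and let $W\subseteq R$ with $|W|\le\mu m$. Then some path from $X$ to $Y$ has at most $\ell+2$ internal vertices, all in $R\setminus W$.
\end{claim}

To prove this, put $X_0=(R_0\setminus W)\cap\Gamma(X)$ and $Y_0=(R_0\setminus W)\cap\Gamma(Y)$. If $v\in X\setminus\Gamma(X_0)$, then all neighbours of $v$ in $R_0$ lie in $W$. As $v\notin Z$, this gives $w(v,W)\ge\sigma\eta/2$. Since $\sum_vw(v,W)\le|W|$, there are at most $2\mu m/(\sigma\eta)=\eta^2m/2$ such vertices. Hence $|\Gamma(X_0)|\ge\eta^2m/2$. The same holds for $Y_0$, so the pair $X_0,Y_0$ is large.

As $|W|<\tau m/2$, one of the paths of this pair lies in $R_1\setminus W$. Extend it by a vertex of $X_0$ at one end and a vertex of $Y_0$ at the other. The resulting walk contains a path from $X_0$ to $Y_0$ in $R\setminus W$ with at most $\ell+2$ vertices. Adding a vertex of $X$ and a vertex of $Y$ at its ends proves the claim.

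\medskip\noindent\emph{Step 2: cleaning the weights.}
Set to zero the weights of all edges that meet $R\cup Z$. By \eqref{eq:Z}, this removes total weight at most $5\eta m$. Then, while some vertex has load in $(0,\eta)$, set the weights of its edges to zero. This removes at most $\eta m$ more. Call the resulting fractional matching $w'$ and its loads $q_v$. Each $q_v$ is either zero or at least $\eta$, and $q_v=0$ outside $U$. Also $q_v\le p_v$ and $\sum_v(p_v-q_v)\le12\eta m$. By (H1) and (H2),
\begin{equation}\label{eq:clean}
\sum_vH(p_v)\le\sum_vH(q_v)+H(12\eta)m.
\end{equation}

\medskip\noindent\emph{Step 3: covering a random set by paths.}
Form disjoint random sets $S_1,\dots,S_L$ as follows. Independently of the other vertices, $v$ is placed in $S_i$ with probability $q_v/L$ for each $i$, and in none of the sets with probability $1-q_v$. Let $S=\bigcup_iS_i\subseteq U$.

Put $z_{uv}=Lw'_{uv}/(q_uq_v)$ if $uv$ is an edge with $w'_{uv}>0$, and $z_{uv}=0$ otherwise. Then $z_{uv}\le L\kappa/\eta^2$. If $q_v>0$, the variable $z(v,S_j)=\sum_{u\in S_j}z_{uv}$ has mean $1$ and variance at most $L\kappa/\eta^2$. Hence
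\[
\Delta=\sum_{v:\,q_v>0}\ \sum_{j=1}^L|z(v,S_j)-1|
\qquad\text{satisfies}\qquad
\E\Delta\le\frac{mL\sqrt{L\kappa}}\eta\le\frac{\eta m}{3L}.
\]
For $1\le i<L$ let
\[
\Delta_i=\sum_{v\in S_i}|z(v,S_{i+1})-1|+\sum_{v\in S_{i+1}}|z(v,S_i)-1|,
\]
so that $\sum_i\Delta_i\le\Delta$. Let $M_i$ be a maximum matching of $J$ between $S_i$ and $S_{i+1}$, and let $T_i$ be the total $z$-weight between these sets. Summing over all vertices of $S_i\cup S_{i+1}$ gives $2T_i\ge|S_i|+|S_{i+1}|-\Delta_i$. By K\H{o}nig's theorem, the edges between the two sets have a vertex cover of size $|M_i|$. Summing over this cover gives $T_i\le|M_i|+\Delta_i$. So $M_i$ misses at most $3\Delta_i$ vertices of $S_i\cup S_{i+1}$.

The graph on $S$ with edge set $\bigcup_iM_i$ is a disjoint union of paths, each with at most $L$ vertices. Let $\mathcal P$ be the family of those with exactly $L$ vertices, so $|\mathcal P|\le m/L$. Every other component contains, for some $i$, a vertex of $S_i\cup S_{i+1}$ missed by $M_i$. Thus there are at most $3\Delta$ other components, and
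\begin{equation}\label{eq:paths}
\E|S\setminus V(\mathcal P)|\le3L\,\E\Delta\le\eta m.
\end{equation}

\medskip\noindent\emph{Step 4: joining the paths.}
We show that for every outcome there is a set $C$, which is either empty or a Hamiltonian subset of $J$, such that
\begin{equation}\label{eq:C}
C\subseteq S\cup R\qquad\text{and}\qquad|V(\mathcal P)\setminus C|\le10\eta m.
\end{equation}
Put $k=\lceil\eta m/L\rceil\le2\eta m/L$. If $|\mathcal P|\le4k$, take $C=\emptyset$. So assume that $|\mathcal P|>4k$.

Orient each path of $\mathcal P$. Call its first $\eta L$ vertices its \emph{entrance} and its last $\eta L$ vertices its \emph{exit}. A \emph{link} from $P$ to $P'$ is a path from the exit of $P$ to the entrance of $P'$ with at most $\ell+2$ internal vertices, all in $R$. Since $k\eta L\ge\eta^2m$, the claim has the following consequence. Given two disjoint families of $k$ paths of $\mathcal P$ and a set $W\subseteq R$ with $|W|\le\mu m$, there is a link from the first family to the second that avoids $W$.

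We now use the depth-first search argument of \cite{BKS}. Maintain a family $\mathcal U$ of unvisited paths, a stack, a family $\mathcal D$ of finished paths, and a set $W\subseteq R$. Initially $\mathcal U=\mathcal P$ and the others are empty. Each step is the first applicable one of the following.
\begin{itemize}
\item If the stack is empty, move any member of $\mathcal U$ onto it.
\item If there is a link avoiding $W$ from the top of the stack to some $P'\in\mathcal U$, move $P'$ onto the stack and add the internal vertices of this link to $W$.
\item Move the top of the stack to $\mathcal D$.
\end{itemize}
At all times $|W|\le(\ell+2)m/L\le\mu m$. Since $W$ only grows and $\mathcal U$ only shrinks, no link from $\mathcal D$ to $\mathcal U$ avoids $W$. Each step decreases $|\mathcal U|-|\mathcal D|$ by one, and we stop when $|\mathcal U|=|\mathcal D|$. By the previous paragraph, both families then have fewer than $k$ members.

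The stack therefore has more than $2k$ members. Consecutive members are joined by internally disjoint links whose interiors lie in $W$. Take one more link, avoiding $W$, from the top $k$ paths of the stack to the bottom $k$. This closes a cycle in $S\cup R$ that passes through all but at most $4k$ paths of $\mathcal P$, and that omits at most $2\eta L$ vertices from each path it passes through. Its vertex set $C$ satisfies \eqref{eq:C}, because $4kL+2\eta m\le10\eta m$.

\medskip\noindent\emph{Step 5: counting.}
Fix such a set $C$ for every outcome. The set $S$ contains each $v$ independently with probability $q_v$, so its Shannon entropy is $\sum_vH(q_v)$. It is determined by the pair $(C,S\setminus C)$, since $S\cap C=C\setminus R$. The variable $C$ takes at most $h(J)+1$ values. By \eqref{eq:paths} and \eqref{eq:C} we have $\E|S\setminus C|\le11\eta m$. So $S\setminus C$ has entropy at most $H(11\eta)m$, by subadditivity and (H2). Therefore
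\[
\sum_vH(q_v)\le\log_2(h(J)+1)+H(11\eta)m.
\]
Together with \eqref{eq:clean}, this proves the lemma.
\end{proof}

A fractional matching of maximum entropy need not have small edge weights. We obtain small weights by averaging several fractional matchings with disjoint supports.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose an integer $1/\eta\ge24$ with $2H(12\eta)\le\eps$. Put $\beta=\eta^2/2$ and $\gamma=\eps\beta^2/4$. Take $\kappa$ and $m_0$ from Lemma~\ref{lem:embed}, and set $N=\lceil1/\kappa\rceil$ and $d_1=\max\{m_0,4N/\eps\}$. Then $m=|G|\ge m_0$. By Lemma~\ref{lem:joined}, $G$ has a $(\beta m,\gamma m)$-joined subgraph $J$ with $d(J)\ge(1-\eps/2)d(G)$.

Define spanning subgraphs $J=J_0\supseteq J_1\supseteq\dots\supseteq J_N$ as follows. Let $w^i$ be a fractional matching of $J_i$ with entropy $\Phi(J_i)$. Its load vector is a nonnegative combination of incidence vectors of edges, which lie in $\mathbb R^{V(J)}$. By Carath\'eodory's theorem for cones we may assume, without changing the loads, that $w^i$ is positive on at most $|J|$ edges. Delete these edges to obtain $J_{i+1}$.

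Put $F=J_N$. Then $d(F)\ge d(J)-2N\ge(1-\eps)d(G)$. The $w^i$ have disjoint supports, so $w=\frac1N\sum_{i=0}^{N-1}w^i$ is a fractional matching of $J$ with all weights at most $\kappa$. By concavity of $H$, its entropy is at least $\frac1N\sum_{i=0}^{N-1}\Phi(J_i)\ge\Phi(F)$. Lemma~\ref{lem:embed} and $h(J)\le h(G)$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:global}

Let $d=d(G)$ be large in terms of $\eps$, and put
\[
k=\min\{\Phi(F):F\subseteq G,\ d(F)\ge(1-\eps)d\}.
\]
We must show that $h(G)\ge n2^{(1-\eps)k}$. By Lemma~\ref{lem:degree} we have $k\ge d/2$, so $k$ is also large. Set
\[
\delta=\eps/6,\qquad\rho=1-\delta,\qquad L=\Big\lceil\frac{k}{\log_2(1/\rho)}\Big\rceil,\qquad s=\lceil L/\delta\rceil,\qquad M=2s+L.
\]
Then $M\le Kk$ for a constant $K\ge1$ that depends only on $\eps$.

Take a maximal family $G_1,\dots,G_N$ of edge-disjoint subgraphs of $G$ with $|G_i|\le M$ and $d(G_i)\ge(1-5\delta)d$. Let $G'$ be the spanning subgraph of $G$ formed by the remaining edges.

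\medskip\noindent\emph{Case 1: $e(G')\ge(1-\delta)e(G)$.}
By maximality, Lemma~\ref{lem:dfs} applies to $G'$ with $a=(1-5\delta)d/2$. Since $(1-5\delta)(1+\delta)\le(1-3\delta)(1-\delta)$, it gives
\[
h(G)\ge\rho^{-L}e(G)\Big(1-\delta-\frac{(1-5\delta)(1+\delta)}{1-\delta}\Big)\ge2\delta\,e(G)\,2^k=\delta d\,n2^k\ge n2^k.
\]

\medskip\noindent\emph{Case 2: $e(G')<(1-\delta)e(G)$.}
The graphs $G_i$ have more than $\delta e(G)\ge n$ edges in total, so $N\ge n/M^2$. Apply Proposition~\ref{prop:local} to each $G_i$, with $\delta/K$ in place of $\eps$. We obtain $F_i\subseteq G_i$ with $d(F_i)\ge(1-\delta)(1-5\delta)d\ge(1-\eps)d$. By the definition of $k$,
\[
k\le\Phi(F_i)\le\log_2(h(G_i)+1)+\frac{\delta M}K\le\log_2(h(G_i)+1)+\delta k.
\]
Thus $h(G_i)\ge2^{(1-\delta)k}-1$. A set of at most $M$ vertices is spanned by at most $M$ edge-disjoint cycles, so it is a Hamiltonian subset of at most $M$ of the graphs $G_i$. Since $k$ is large,
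\[
h(G)\ge\frac1M\sum_{i=1}^Nh(G_i)\ge n\,\frac{2^{(1-\delta)k}-1}{(Kk)^3}\ge n2^{(1-\eps)k}.
\]
This proves Theorem~\ref{thm:entropy}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:C4}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By continuity of $f$, we can choose $\alpha'\in(\alpha,1)$ and then $\delta\in(0,1/2]$ so that
\[
(1-\delta)\alpha'>\alpha\qquad\text{and}\qquad(1-\delta)f(\alpha')>f(\alpha)-\eps.
\]
Let $d=d(G)$ be large and put $t=c_\alpha(G)$. Theorem~\ref{thm:entropy} gives $F\subseteq G$ with $d(F)\ge(1-\delta)d$ and $h(G)\ge n2^{(1-\delta)\Phi(F)}$. By Lemma~\ref{lem:crux}, $F$ has a subgraph with at most $\Phi(F)/f(\alpha')+1$ vertices and average degree at least $\alpha'(1-\delta)d-2\ge\alpha d$. Hence $\Phi(F)\ge f(\alpha')(t-1)$. As $t>\alpha d$ is large, we conclude that $(1-\delta)\Phi(F)\ge(f(\alpha)-\eps)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
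Choose a rational $r\in(0,1/2]$ with $H(r)\le(f(\alpha)+\eps)g_\alpha(r)$. Take any positive integer $m$ for which $a=rm$ is an integer. Let $G$ be a disjoint union of any number of copies of $K_{a,m-a}$. Its average degree is $d=2a(1-r)$. A Hamiltonian subset of one copy meets the two classes equally, so each copy has at most
\[
\sum_j\binom aj\binom{m-a}j=\binom ma\le2^{mH(r)}
\]
Hamiltonian subsets. It therefore suffices to show that $c_\alpha(G)\ge mg_\alpha(r)$.

Put $z=\alpha(1-r)$. A smallest subgraph of average degree at least $\alpha d=2az$ is connected, so it lies in one copy. Let $u$ be its order. As it is bipartite, $u/2\ge2az$, that is, $u\ge4az$. If $z>1/2$, then $u>2a$, so the subgraph has at most $a(u-a)$ edges. In that case $2a(1-a/u)\ge2az$, that is, $u\ge a/(1-z)$. In either case $u\ge a\psi(z)=mg_\alpha(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
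Taking $r=1/2$ shows that $\alpha f(\alpha)\le1$. Since $\psi(z)/z$ is nondecreasing, $\alpha f(\alpha)$ is nonincreasing. For $\alpha=5/6$ we have $g_\alpha(0.1)=0.4$ and $H(0.1)<0.47$, so $\alpha f(\alpha)<1$.

It remains to show that $H(r)\ge g_\alpha(r)/\alpha$ for $\alpha=4/5$ and all $0<r\le1/2$. For $r\ge3/8$ this is (H3). For $r\le3/8$ it says that $H(r)/r\ge25/(4+16r)$. In this range
\[
\frac{H(r)\ln2}r=\ln\frac1r+1-\sum_{j\ge1}\frac{r^j}{j(j+1)}\ge\ln\frac1r+1-\frac r2-\frac{r^2}{6(1-r)}\ge\ln\frac1r+1-0.6r.
\]
So it suffices to show that $\varphi(r)=\ln(1/r)+1-0.6r-\frac{25\ln2}{4+16r}$ is positive on $(0,3/8]$. We have $\varphi'<0$, because
\[
(1/r+0.6)(1+4r)^2\ge1/r+8.6+20.8r\ge8.6+2\sqrt{20.8}>17.7>25\ln2.
\]
Finally, $\varphi(3/8)=\ln(8/3)+0.775-2.5\ln2>0.02$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C4}]
Fix $0<\eps\le1/2$. The subgraph given by Theorem~\ref{thm:entropy} is $K_{2,s+1}$-free, so for large $d$ Lemma~\ref{lem:degree} yields
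\[
\log_2\frac{h(G)}n\ge(1-\eps)\frac{((1-\eps)d-1)^2}s.
\]
This proves the lower bound. For every prime power $q\equiv1\pmod s$, F\"uredi \cite{Furedi} constructed a $K_{2,s+1}$-free graph on $(q^2-1)/s$ vertices in which every degree is $q-1$ or $q$. An $n$-vertex disjoint union of copies of this graph has $d\ge q-1$ and $h(G)\le n2^{q^2/s}$. So the constant $1/s$ is best possible.
\end{proof}

\end{document}
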